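\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lim}{lim}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\PL}{\mathbf{proLieAb}}
\newcommand{\PD}{\mathbf{proDiscAb}}
\newcommand{\Lin}{\mathbf{LinAb}}

\begin{document}
\title{The homological dimension of abelian pro-Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
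\keywords{Pro-Lie group, prodiscrete group, exact category, homological dimension, derived limit, projective object, Proper Forcing Axiom}

\begin{abstract}
Casarosa, Codenotti, and Lupini proved that the category of pro-Lie Polish abelian groups is closed under extensions, has enough projectives, and has homological dimension $1$. We determine what becomes of this theorem without the Polish hypothesis. For every infinite cardinal $\kappa$, the abelian pro-Lie groups of character at most $\kappa$ are closed under extensions. The resulting exact category has homological dimension $1$ for $\kappa=\aleph_0$, exactly $n+2$ for $\kappa=\aleph_n$ with $1\leq n<\omega$, and $\infty$ for $\kappa\geq\aleph_\omega$. In the category of all abelian pro-Lie groups we classify the injective and projective objects and compute the projective dimension of every object. The existence of enough projectives in character $\aleph_1$ fails under the Continuum Hypothesis and holds under the Proper Forcing Axiom. We also solve two problems of Casarosa, Codenotti, and Lupini on projective topological torsion groups.
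\end{abstract}

\maketitle

\section{Introduction}

In this paper, we compute the homological dimension of the category of abelian pro-Lie groups of any prescribed character. An abelian topological group is \emph{pro-Lie} \cite{HM} when it is isomorphic to a closed subgroup of a product of abelian Lie groups. For an infinite cardinal $\kappa$, such a group has \emph{character} at most $\kappa$, meaning that it has a basis of at most $\kappa$ zero neighborhoods, precisely when $\kappa$ factors suffice. We write $\PL_\kappa$ for the category of these groups, and $\PL$ for the category of all abelian pro-Lie groups. The Polish ones are the separable objects of $\PL_{\aleph_0}$.

For locally compact abelian groups, the homological dimension does not depend on any countability assumption. Moskowitz \cite{Mos} found the injective and projective objects, Fulp and Griffith \cite{FG} showed that $\Ext^2$ always vanishes, and Hoffmann and Spitzweck \cite{HS} recast the theory in terms of derived categories. The pro-Lie case was taken up by Casarosa, Codenotti, and Lupini \cite{CCL}, whose work is the starting point of ours. They proved that pro-Lie \emph{Polish} abelian groups are closed under extensions, classified the injective and projective objects, and deduced that this category has enough projectives and homological dimension $1$.

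Beyond metrizable groups, splitting theorems for extensions with kernel $\R^\alpha\oplus\T^\beta$ were obtained by Bello, Chasco, Dom\'{\i}nguez, and Tkachenko \cite{BCD,BCDT}. A basic obstacle to going further is that a quotient of a complete group can be incomplete. In fact, every Hausdorff abelian group is a quotient of a complete one \cite[Proposition 11.1]{RD}; the categorical consequences of this are analyzed by Positselski \cite{Pos}. Thus one has to work with exact, rather than quasi-abelian, categories.

We first show that $\PL_\kappa$ is closed under extensions among all topological abelian groups, so that it is an exact category (Theorem \ref{T:ext}). Our main result (Theorem \ref{T:hd}), which is proved in ZFC, is that its homological dimension is
\begin{equation*}
\mathrm{hd}(\PL_\kappa)=
\begin{cases}
1 & \text{if }\kappa=\aleph_0,\\
n+2 & \text{if }\kappa=\aleph_n\text{ and }1\leq n<\omega,\\
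\infty & \text{if }\kappa\geq\aleph_\omega.
\end{cases}
\end{equation*}
In particular, the value $2$ never occurs. The proof resolves prodiscrete groups by injective groups that are not Hausdorff, in the spirit of the work of Palamodov \cite{Pal} and Prosmans \cite{Pro} on topological derived limits. The upper bound then rests on Goblot's vanishing theorem \cite{Gob}, together with a cotorsion property of the top derived limit which prevents tori from raising the dimension further. The lower bound rests on a functorial form of Mitchell's nonvanishing theorem \cite{Mit} and on a count of discontinuous homomorphisms.

The same tools determine the projective dimension of every object of $\PL$ (Theorem \ref{T:pd}). It is $0$ for the groups $\R^\alpha\oplus\Z^{(\beta)}$, it is $1$ for all other sums of $\R^\alpha$ and a Lie group, and it is infinite in every remaining case. For instance $\Z^\omega$, which is projective among Polish pro-Lie groups, has infinite projective dimension. The injective objects are the groups $\R^\alpha\oplus\T^\beta$, as in the Polish case.

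Whether $\PL_\kappa$ has enough projectives turns out to depend on set theory (Theorem \ref{T:enough}). In ZFC, the answer is positive for $\kappa=\aleph_0$, and negative when $\kappa^{\aleph_0}=\kappa$ or $\kappa\geq\beth_\omega$. Under either the Generalized Continuum Hypothesis (GCH) or the Proper Forcing Axiom (PFA) we obtain the answer for every $\kappa$: there are enough projectives if and only if $\kappa<2^{\aleph_0}$. Hence these two axioms give opposite answers at $\aleph_1$. Lastly, we show that the projective objects among Polish topological torsion groups, and among Polish topological $p$-groups, are the compact torsion-free ones. This solves the two problems posed in \cite[Sections 4.1 and 4.2]{CCL}.

Three sections follow this introduction. Section \ref{S:background} fixes the terminology on exact categories and establishes what we need about derived limits. Section \ref{S:main} contains the results on extensions and dimensions. Section \ref{S:sub} studies the projective objects of $\PL_\kappa$ and of the categories of topological torsion groups.

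\section{Categorical background\label{S:background}}

\subsection{Exact categories of topological groups}

All groups are abelian. Let $\mathbf{TAb}$ be the category of topological groups, not necessarily Hausdorff. A sequence $A\to B\to C$ in $\mathbf{TAb}$ is \emph{short exact} if $B\to C$ is a continuous open surjection, also called an \emph{admissible epic}, and $A\to B$ is a topological isomorphism onto its kernel. This makes $\mathbf{TAb}$ an exact category \cite{Buh}. A full additive subcategory inherits an exact structure if it is closed under extensions, in which case it is called \emph{fully exact}, and also if it is closed under subgroups and quotients.

In an exact category, $\Ext^k(X,Y)$ denotes the group of Yoneda classes of $k$-fold extensions, or equivalently of morphisms $X\to Y[k]$ in the derived category. It can be computed from any injective resolution of $Y$. (Our categories are large, but the computations below show that their $\Ext$ groups are sets.) The \emph{projective dimension} of $X$ is the least $d$ such that $\Ext^k(X,-)=0$ for all $k>d$. The \emph{homological dimension} of the category is the supremum of the projective dimensions of its objects. We write $\Hom$ for continuous homomorphisms, and $\Hom_\Z$ and $\Ext_\Z$ for the functors computed on the underlying abstract groups. The following criterion is the dual of \cite[Theorem 12.1]{Kel}; see also \cite[Theorem 10.22]{Buh}.

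\begin{lemma}\label{L:keller}
Let $\mathcal{B}$ be a fully exact subcategory of an exact category $\mathcal{A}$. Suppose that for every admissible epic $A\to B$ with $B$ in $\mathcal{B}$ there is a morphism $B'\to A$ such that the composite $B'\to B$ is an admissible epic of $\mathcal{B}$. Then the inclusion $\mathcal{B}\to\mathcal{A}$ induces isomorphisms on all $\Ext$ groups.
\end{lemma}

\subsection{Vanishing of derived limits}

Let $M=(M_j)$ be an inverse system of groups over a directed set $J$. Its derived limits $\Lim^k M$ are the cohomology groups of the complex $C(J,M)$, where $C^k(J,M)=\prod_{j_0\leq\cdots\leq j_k}M_{j_0}$ and
\begin{equation*}
\delta c(j_0,\ldots,j_{k+1})=c(j_1,\ldots,j_{k+1})|_{j_0}+\sum_{i=1}^{k+1}(-1)^i c(j_0,\ldots,\widehat{j_i},\ldots,j_{k+1}).
\end{equation*}
We call $M$ \emph{epimorphic} if its bonding maps are onto. We use the following standard facts \cite{Jen}. The higher derived limits vanish if $J$ has a largest element, or if $M_j=\prod_{i\leq j}A_i$ with the projections as bonding maps. If $J$ is countable, then $\Lim^kM=0$ for $k\geq2$. If moreover $M$ is epimorphic, then $\Lim^1M=0$ and $\Lim M$ maps onto each $M_j$.

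When $M$ is a system of complexes concentrated in degrees $0$ and $1$, we write $C(J,M)$ for the total complex. There are then exact sequences
\begin{equation}\label{E:hyper}
\Lim^k\HH^0(M)\to\HH^kC(J,M)\to\Lim^{k-1}\HH^1(M).
\end{equation}
We fix a functorial resolution $I(A)=(I^0(A)\to I^1(A))$ of each group $A$ by divisible groups, namely $I^0(A)=\mathbb{Q}^{(A)}/\Ker(\Z^{(A)}\to A)$ and $I^1(A)=I^0(A)/A$.

The next lemma isolates the induction behind Goblot's theorem \cite{Gob}.

\begin{lemma}\label{L:induction}
Let $M$ be a system of complexes as above, and let $d\geq1$. Suppose that, for all countable directed $K\subseteq K'\subseteq J$, we have $\HH^kC(K,M)=0$ for $k>d$, and $\HH^dC(K',M)\to\HH^dC(K,M)$ is onto. If $n\geq1$ and $|J|\leq\aleph_n$, then $\HH^kC(J,M)=0$ for $k\geq d+n$.
\end{lemma}

\begin{proof}
We argue by induction on $n$. Write $J$ as the union of a continuous increasing chain $(K_\xi)_{\xi<\omega_n}$ of directed subsets of size less than $\aleph_n$, and fix $k\geq d+n$. By hypothesis if $n=1$, and by induction otherwise, $\HH^kC(K_\xi,M)=0$ and $\HH^{k-1}C(K_{\xi+1},M)\to\HH^{k-1}C(K_\xi,M)$ is onto. Restriction is also onto on cochains, so every $(k-1)$-cocycle on $K_\xi$ extends to a cocycle on $K_{\xi+1}$.

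Given a $k$-cocycle $c$ on $J$, we build compatible cochains $b_\xi$ with $\delta b_\xi=c|_{K_\xi}$. At a successor stage, choose any $b$ with $\delta b=c|_{K_{\xi+1}}$ and add to it a cocycle extending $b_\xi-b|_{K_\xi}$. At limit stages, and at the end, take unions.
\end{proof}

Parts (1) and (2) of the following proposition are well known. Part (3) says that the top derived limit of an epimorphic system is a cotorsion group.

\begin{proposition}\label{P:vanish}
Let $M$ be an inverse system of groups over a directed set $J$ with $|J|\leq\aleph_n$.
\begin{enumerate}
\item $\Lim^kM=0$ for $k\geq n+2$.
\item If $M$ is epimorphic, then $\Lim^kM=0$ for $k\geq n+1$.
\item If $M$ is epimorphic, $n\geq1$, and $A$ is torsion-free, then $\HH^k\Hom_\Z(A,C(J,I(M)))=0$ for $k\geq n+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n=0$, parts (1) and (2) were recalled above. For $n\geq1$ they follow from Lemma \ref{L:induction} with $d=2$ and $d=1$, respectively.

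For (3), we apply the lemma with $d=1$ to the system $\Hom_\Z(A,I(M_j))$. If $K$ is countable and directed, then $C(K,I(M))$ is a divisible resolution of $M_K:=\Lim_{j\in K}M_j$. So the relevant cohomology groups are $\Ext^k_\Z(A,M_K)$, and they vanish for $k>1$. Let $W$ be the image of $M_{K'}\to M_K$, where $K'\supseteq K$ is countable and directed. As $\Ext^1_\Z(A,-)$ is right exact, it remains to show that $\Ext^1_\Z(A,M_K/W)=0$.

Choose a cofinal sequence $j_0\leq j_1\leq\cdots$ in $K$, and set $W_0=W$ and $W_{m+1}=\Ker(W\to M_{j_m})$. Since $W$ maps onto every $M_{j_m}$, successive approximation shows that the summation map $\prod_mW_m\to M_K$ is onto. Hence $M_K/W$ is a quotient of $\prod_mW_m/\bigoplus_mW_m$. The latter group is algebraically compact \cite[Corollary 42.2]{Fuc}, so $\Ext^1_\Z(A,-)$ vanishes on it and on its quotients.
\end{proof}

\subsection{Nonvanishing of derived limits}

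We write $[\lambda]^{<\omega}$ for the directed set of finite subsets of $\lambda$, and $\mu^{+n}$ for the $n$-th successor of an infinite cardinal $\mu$. Kuratowski's free set theorem \cite[Theorem 46.1]{EHMR} asserts that, if $\lambda=\mu^{+n}$ and $h:[\lambda]^n\to[\lambda]^{<\mu}$, then there is $a\in[\lambda]^{n+1}$ such that $\xi\notin h(a\setminus\{\xi\})$ for every $\xi\in a$.

When $F$ is the identity functor and $\mu=\aleph_0$, the next proposition is a form of Mitchell's theorem \cite{Mit}. We need it for a larger class of functors.

\begin{proposition}\label{P:nonvanish}
Let $D$ be a group, $\mu$ an infinite cardinal, $n\geq1$, and $\lambda=\mu^{+n}$. There are an inverse system $(Y_s)$ over $[\lambda]^{<\omega}$ and homomorphisms
\begin{equation*}
\theta_F:F(D)\to\Lim^n_sF(Y_s),
\end{equation*}
natural in the additive functor $F:\mathbf{Ab}\to\mathbf{Ab}$, such that:
\begin{enumerate}
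\item each $Y_s$ is a quotient of $D^{(\lambda)}$, and $\Lim_tY_t\to Y_s$ is onto;
\item $\theta_F$ is injective whenever $F$ is a quotient of $\Hom_\Z(A,-)$ for a group $A$ with fewer than $\mu$ generators.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $J=[\lambda]^{<\omega}$ and $k=n+1$. By an $m$-simplex we mean a chain $s_0\subseteq\cdots\subseteq s_m$ in $J$. Let $Z_s$ be the free group on the $k$-simplices whose entries contain $s$, modulo the boundaries of the $(k+1)$-simplices whose entries contain $s$. The inclusions make $M_s:=D\otimes Z_s$ an inverse system. A $k$-simplex $\sigma=(s_0,\ldots,s_k)$ gives a map $\iota_\sigma:D\to M_{s_0}$, $y\mapsto y\otimes\sigma$. For $x\in F(D)$, the formula $c_x(\sigma)=F(\iota_\sigma)(x)$ defines a cocycle in $C^k(J,F(M))$.

We claim that, for $F$ as in (2), $c_x=\delta b$ implies $x=0$. For each $n$-simplex $\tau=(s_0,\ldots,s_n)$, represent $b(\tau)$ by a homomorphism $\varphi_\tau:A\to M_{s_0}$. There is $w(\tau)\subseteq\lambda$ of size less than $\mu$ such that every value of $\varphi_\tau$ is a sum of elements $y\otimes\sigma$, where the entries of $\sigma$ contain $s_0$ and are contained in $w(\tau)$. For $e\in[\lambda]^n$, let $h(e)$ be the union of the sets $w(\tau)$ over the finitely many $\tau$ with entries contained in $e$. Let $a=\{\xi_1,\ldots,\xi_k\}$ be given by Kuratowski's theorem.

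Set $\varepsilon(s_0,\ldots,s_k)=1$ if $\xi_i\in s_i\setminus s_{i-1}$ for all $1\leq i\leq k$, and $\varepsilon(s_0,\ldots,s_k)=0$ otherwise. This is the cup product of the coboundaries of the indicator functions of the sets $\{s:\xi_i\in s\}$. Hence it vanishes on boundaries and induces compatible maps $\varepsilon:M_s\to D$. The $F(D)$-valued cochain $\beta(\tau)=F(\varepsilon)(b(\tau))$ satisfies $\delta\beta(\sigma)=\varepsilon(\sigma)x$. Moreover $\varepsilon\varphi_\tau=0$, and hence $\beta(\tau)=0$, in each of the following cases:
\begin{itemize}
\item some $\xi_i$ belongs to all the entries of $\tau$;
\item for some $i$, all the entries of $\tau$ are contained in $a\setminus\{\xi_i\}$, so that $\xi_i\notin w(\tau)$.
\end{itemize}
Consider the chain
\begin{equation*}
q=\sum_{\pi\in S_k}\mathrm{sgn}(\pi)\,\bigl(\varnothing,\{\xi_{\pi(1)}\},\{\xi_{\pi(1)},\xi_{\pi(2)}\},\ldots,a\bigr).
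\end{equation*}
Then $\varepsilon(q)=1$. The inner faces cancel in pairs in $\partial q$, and the faces obtained by omitting $\varnothing$ or $a$ fall under the two cases above. Thus $x=\delta\beta(q)=\beta(\partial q)=0$, proving the claim.

Now let $E_s=\prod_{t\subseteq s}M_t$. The bonding maps give a morphism of systems $M\to E$ that is split injective at each index. Put $Y_s=E_s/M_s$. Then (1) holds, because $\Lim E$ maps onto each $E_s$. For additive $F$, the sequence $F(M)\to F(E)\to F(Y)$ is short exact and $F(E_s)=\prod_{t\subseteq s}F(M_t)$. Therefore $\Lim^nF(Y)\cong\Lim^{n+1}F(M)$, naturally in $F$. We let $\theta_F(x)$ correspond to the class of $c_x$.
\end{proof}

\section{Homological algebra for abelian pro-Lie groups\label{S:main}}

\subsection{Pro-Lie and prodiscrete groups}

A \emph{Lie group} is a group $\R^a\oplus\T^b\oplus D$, where $a,b<\omega$ and $D$ is discrete of any cardinality. Lie groups are closed under extensions. A closed subgroup $N$ of $G$ is \emph{co-Lie} if $G/N$ is a Lie group. A group is pro-Lie if and only if it is complete and Hausdorff and has co-Lie subgroups inside every zero neighborhood. In this case its co-Lie subgroups form a filter basis \cite[Chapter 3]{HM}.

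A group is \emph{linearly topologized} if its open subgroups form a basis at zero, and \emph{prodiscrete} if it is moreover complete and Hausdorff. We denote by $\Lin_\kappa$ and $\PD_\kappa$ the categories of such groups of character at most $\kappa$. Throughout this section $\kappa$ is an infinite cardinal or the symbol $\infty$, which imposes no bound and is regarded as larger than all cardinals. We use the following structure theorem of Hofmann and Morris \cite[Theorems 5.19 and 5.20]{HM}, where $c(H)$ is the connected component of zero.

\begin{lemma}\label{L:HM}
Let $G$ be a pro-Lie group. Every closed subgroup of $G$ isomorphic to $\R^\alpha\oplus\T^\beta$, for cardinals $\alpha$ and $\beta$, is a topological direct summand. Furthermore, $G\cong\R^\alpha\oplus H$ for some $\alpha$ and some $H$ such that $c(H)$ is compact and $H/c(H)$ is prodiscrete.
\end{lemma}

\subsection{Extensions of pro-Lie groups}

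We first prove the following theorem, whose Polish case is in \cite{CCL}.

\begin{theorem}\label{T:ext}
The categories $\PL_\kappa$ and $\PD_\kappa$ are closed under extensions in $\mathbf{TAb}$.
\end{theorem}

The argument of \cite{CCL} uses continuous sections, which are no longer available. We keep its use of amenability, and obtain continuity from a Hyers-type estimate of the kind familiar from the theory of quasi-homomorphisms \cite{Cab,BCD}.

\begin{lemma}\label{L:section}
Let $A\to B\overset{\pi}{\to}C$ be short exact, with $A$ Lie and $C$ pro-Lie. Then there are a co-Lie subgroup $N$ of $C$ and a continuous homomorphism $\sigma:N\to B$ with $\pi\sigma=\mathrm{id}_N$.
\end{lemma}

\begin{proof}
Let $e:\R^d\to A$ be the exponential homomorphism. Choose a Euclidean norm on $\R^d$ such that $e$ is injective on the closed ball of radius $4$, and let $A_r$ be the image of the closed ball of radius $r$. Choose a symmetric zero neighborhood $U$ in $B$ with $(U+U+U)\cap A\subseteq A_1$, a co-Lie subgroup $N\subseteq\pi(U)$, and a function $t:N\to U$ with $\pi t=\mathrm{id}_N$. Then
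\begin{equation*}
t(x)+t(y)-t(x+y)=e(c(x,y))
\end{equation*}
for a function $c:N\times N\to\R^d$ with $\|c\|\leq1$. Injectivity of $e$ on the ball gives $c(x,y)+c(x+y,z)=c(y,z)+c(x,y+z)$. Let $b(x)$ be the average of $z\mapsto c(x,z)$ with respect to an invariant mean on the abstract group $N$. Then $\|b\|\leq1$ and $c(x,y)=b(x)+b(y)-b(x+y)$. Thus $\sigma:=t-e\circ b$ is a homomorphism with $\pi\sigma=\mathrm{id}_N$.

To prove continuity, let $k\geq1$, and let $W$ be a zero neighborhood in $B$ whose $k$-fold sum is contained in $U$. Suppose that $x=\pi(w)\in N$ with $w\in W$, and put $a=\sigma(x)-w\in A$. For $1\leq j\leq k$ we have
\begin{equation*}
ja=(t(jx)-jw)-e(b(jx))\in A_2,
\end{equation*}
say $ja=e(v_j)$ with $\|v_j\|\leq2$. Injectivity of $e$ on the ball gives $v_{j+1}=v_j+v_1$ for $j<k$, whence $\|v_1\|\leq2/k$. So $\sigma(N\cap\pi(W))\subseteq W+A_{2/k}$. As $k$ can be arbitrarily large and $W$ arbitrarily small, $\sigma$ is continuous.
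\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ext}]
Let $A\to B\to C$ be short exact with $A$ and $C$ in $\PL_\kappa$. Then $B$ is Hausdorff, complete, and of character at most $\kappa$, since these properties are preserved by extensions \cite{RD}.

Fix a zero neighborhood $U$ in $B$ and a co-Lie subgroup $M$ of $A$ contained in $U$. Apply Lemma \ref{L:section} to $A/M\to B/M\to C$. After shrinking $N$, we can assume that $\sigma(N)$ lies in the image of $U$. The preimage $K$ of $\sigma(N)$ in $B$ is then contained in $U+U$. The preimage of $N$ in $B/M$ is the topological direct sum of $A/M$ and $\sigma(N)$, so $A/M\to B/K\to C/N$ is short exact. Hence $K$ is co-Lie, and $B$ is pro-Lie. If $A$ and $C$ are prodiscrete, then $A/M$ and $C/N$ are discrete, and $K$ is open.
\end{proof}

The next lemma reduces most questions to prodiscrete groups. For Polish groups, parts (1)--(3) appear in \cite{CCL}, building on \cite{HM}.

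\begin{lemma}\label{L:structure}
The following hold in $\PL_\kappa$.
\begin{enumerate}
\item The objects of the form $\R^\alpha\oplus\T^\beta$ are injective.
\item Every object $G$ fits in a short exact sequence $P\to G\to\T^\alpha$ with $P$ prodiscrete.
\item The objects of the form $\R^\alpha$ are projective.
\item In the notation of (2), there are a morphism $u:\Z^\alpha\to P$ and a short exact sequence $\Z^\alpha\to\R^\alpha\oplus P\to G$ whose first map is $z\mapsto(z,-u(z))$.
\item The inclusion $\PD_\kappa\to\PL_\kappa$ preserves $\Ext$ groups and projective objects.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from Lemma \ref{L:HM} and Theorem \ref{T:ext}.

(2) The assertion is clear for powers of $\R$. So by Lemma \ref{L:HM} we can assume that $c(G)$ is compact and $G/c(G)$ is prodiscrete. The dual of $c(G)$ has a free subgroup with torsion quotient, so there is a surjection $c(G)\to\T^\alpha$ with profinite kernel. By (1) it extends to $G\to\T^\alpha$, which is open because its restriction to $c(G)$ is. Let $P$ be the kernel. The map $P\to G/c(G)$ is onto, and it is closed because $c(G)$ is compact. It is therefore an admissible epic with profinite kernel, and $P$ is prodiscrete by Theorem \ref{T:ext}.

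(3) By (1) and (2), it suffices to split short exact sequences $Y\to E\to\R^\alpha$ with $Y$ prodiscrete. For an open subgroup $V$ of $Y$, the map $E/V\to\R^\alpha$ is a local isomorphism. A local inverse extends to a continuous homomorphic section by the rule $\sigma_V(x)=m\sigma_V(x/m)$ for large $m$. This section is unique, since $\R^\alpha$ is connected. Hence the $\sigma_V$ are compatible and define a section with values in $\Lim_VE/V=E$.

(4) By (3), $\R^\alpha\to\T^\alpha$ lifts to $v:\R^\alpha\to G$. Let $u=v|_{\Z^\alpha}$. The required sequence is the pullback of $\Z^\alpha\to\R^\alpha\to\T^\alpha$ along $G\to\T^\alpha$. Its second map is $(x,y)\mapsto v(x)+y$.

(5) Let $G\to X$ be an admissible epic with $X$ prodiscrete. The admissible epic $\R^\alpha\oplus P\to G\to X$ vanishes on $\R^\alpha$, so $P\to X$ is an admissible epic. This gives the assertion on projectives, and Lemma \ref{L:keller} gives the one on $\Ext$.
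\end{proof}

\subsection{Resolutions of prodiscrete groups}

We begin with a variant of the construction in \cite[Proposition 11.1]{RD} (see also \cite[Section 2]{Pos}) that keeps control of the character. Let $\kappa$ be an uncountable cardinal, let $S$ be a cofinal subset of $[\kappa]^{<\omega}$ containing $\varnothing$, and let $(A_s)_{s\in S}$ be groups. We topologize $P=\bigoplus_{s\in S}A_s$ by taking as a basis at zero the subgroups
\begin{equation}\label{E:cover}
P_t=\bigoplus_{s\in S,\ s\supseteq t}A_s,\qquad t\in[\kappa]^{<\omega}.
\end{equation}

\begin{lemma}\label{L:cover}
The group $P$ belongs to $\PD_\kappa$. Suppose that $(U_s)_{s\in[\kappa]^{<\omega}}$ is a decreasing family of open subgroups forming a basis at zero in a group $X$, with $U_\varnothing=X$. Then any surjections $A_s\to U_s$, $s\in S$, add up to an admissible epic $P\to X$ that maps $P_t$ into $U_t$.
\end{lemma}

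\begin{proof}
The limit $\Lim_tP/P_t$ consists of the families $(a_s)\in\prod_sA_s$ such that, for each $\xi<\kappa$, only finitely many $s$ with $a_s\neq0$ omit $\xi$. Such a family has finite support. Otherwise, choose a countably infinite subset of the support, and then $\xi$ outside its union. Thus $P$ is prodiscrete. The image of $P_t$ is contained in $U_t$, and it contains $U_s$ for any $s\in S$ with $s\supseteq t$. So $P\to X$ is continuous and open, and it is onto because $\varnothing\in S$.
\end{proof}

\begin{corollary}\label{C:compare}
If $\kappa>\aleph_0$, then the $\Ext$ groups between objects of $\PD_\kappa$ are the same in $\PD_\kappa$, in $\PL_\kappa$, and in $\Lin_\kappa$.
\end{corollary}

\begin{proof}
By Lemma \ref{L:cover}, every object of $\Lin_\kappa$ is a quotient of an object of $\PD_\kappa$. Apply Lemma \ref{L:keller} and Lemma \ref{L:structure}(5).
\end{proof}

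Applied to an incomplete Hausdorff group, Lemma \ref{L:cover} also shows that $\PL_\kappa$ is not closed under quotients by closed subgroups when $\kappa>\aleph_0$. So this part of the thickness theorem of \cite{CCL} does not extend.

The advantage of $\Lin_\kappa$ is that it has many injective objects. An indiscrete divisible group is clearly injective. So is a discrete divisible group $D$. Indeed, if $H\subseteq G$, then a continuous homomorphism $H\to D$ vanishes on $H\cap U$ for some open subgroup $U$ of $G$, and it can be extended from $(H+U)/U$ to $G/U$.

A \emph{presentation of size $\lambda$} of a prodiscrete group $Y$ is an isomorphism $Y\cong\Lim_{s\in J}Y_s$, where $J=[\lambda]^{<\omega}$, the groups $Y_s$ are discrete, and the maps $Y\to Y_s$ are onto. One exists whenever $\lambda$ is infinite and $Y$ has character at most $\lambda$. We attach to it the complex
\begin{equation*}
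C=C\bigl(J,(I(Y_s))_{s\in J}\bigr),
\end{equation*}
whose terms are topologized as products of discrete groups. Notice that $\HH^kC=\Lim^k_sY_s$. For a prodiscrete group $X$ and a discrete group $D$, put
\begin{equation*}
\Gamma_X(D)=\Hom_\Z(X,D)/\Hom(X,D).
\end{equation*}

\begin{proposition}\label{P:formula}
Let $\kappa>\aleph_0$, let $X$ and $Y$ be in $\PD_\kappa$, and fix a presentation of $Y$ of size $\lambda\leq\kappa$.
\begin{enumerate}
\item For $k\geq3$ there is an exact sequence
\begin{equation*}
\HH^{k-1}\Hom(X,C)\to\HH^{k-1}\Hom_\Z(X,C)\to\Ext^k(X,Y)\to\HH^k\Hom(X,C).
\end{equation*}
\item If $\lambda=\aleph_0$, then $\Ext^k(X,Y)\cong\HH^k\Hom(X,C)$ for all $k$.
\item If every $Y_s$ is divisible and $k\geq3$, then $\Ext^k(X,Y)\cong\Lim^{k-1}_s\Gamma_X(Y_s)$, naturally in $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary \ref{C:compare} we can work in $\Lin_\kappa$. Let $B=I(Y)$, and let $\iota:B\to C$ be the chain map induced by the maps $Y\to Y_s$. Define a complex $R$ by
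\begin{equation*}
R^k=C^k\times B^k\times C^{k-1},\qquad d(c,b,c')=(dc,\ db,\ c-\iota b-dc').
\end{equation*}
The first factor keeps its topology, and the other two are made indiscrete. Then the differentials are continuous, and every $R^k$ is an injective object of $\Lin_\kappa$. We claim that $y\mapsto(\iota y,y,0)$ makes $R$ a resolution of $Y$.

The chain map $b\mapsto(\iota b,b,0)$ is a section of the projection $R\to B$, whose kernel is a shifted cone of $\mathrm{id}_C$. So $0\to Y\to R$ is exact as a complex of abstract groups. For $s\in J$, let $C_s$ be the analogue of $C$ over $\{t:t\subseteq s\}$, and let $p_s:R\to C\to C_s$ be the projection. Since $s$ is the largest element of this index set, $0\to Y_s\to C_s$ is exact. The complex $0\to Y\to R$ maps onto it, so the kernel complex
\begin{equation*}
0\to\Ker(Y\to Y_s)\to\Ker(p_s^0)\to\Ker(p_s^1)\to\cdots
\end{equation*}
is exact as well. In each degree these kernels form a basis at zero. Hence every map in $0\to Y\to R$ is open onto its image, which proves the claim.

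Consequently $\Ext^k(X,Y)=\HH^k\Hom(X,R)$, where
\begin{equation*}
\Hom(X,R^k)=\Hom(X,C^k)\times\Hom_\Z(X,B^k)\times\Hom_\Z(X,C^{k-1}).
\end{equation*}
Recall that $B^k=0$ for $k\geq2$. Projecting onto the first two factors gives (1).

The kernel of the projection onto the first factor is a shifted cone of $\Hom_\Z(X,\iota)$. If $\lambda=\aleph_0$, then $B$ and $C$ are both divisible resolutions of the abstract group $Y$, so $\iota$ is a homotopy equivalence of abstract complexes. This gives (2).

The kernel of the projection onto the second factor is a shifted cone of the inclusion $\Hom(X,C)\to\Hom_\Z(X,C)$. For $k\geq3$ we thus obtain
\begin{equation*}
\Ext^k(X,Y)\cong\HH^{k-1}C\bigl(J,(\Gamma_XI(Y_s))_s\bigr).
\end{equation*}
If $Y_s$ is divisible, then its resolution $I(Y_s)$ splits, so $\Gamma_XI(Y_s)$ is a resolution of $\Gamma_X(Y_s)$. This gives (3).
\end{proof}

\subsection{Homological dimension}

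We can now prove the main result.

\begin{theorem}\label{T:hd}
The categories $\PL_\kappa$ and $\PD_\kappa$ have homological dimension $1$ if $\kappa=\aleph_0$, homological dimension $n+2$ if $\kappa=\aleph_n$ with $1\leq n<\omega$, and infinite homological dimension if $\kappa\geq\aleph_\omega$.
\end{theorem}

The metrizable case follows the pattern of \cite{CCL}, as separability plays no role.

\begin{lemma}\label{L:metrizable}
Countable products of discrete free groups are projective in $\PL_{\aleph_0}$. Both $\PL_{\aleph_0}$ and $\PD_{\aleph_0}$ have enough projectives and homological dimension $1$.
\end{lemma}

\begin{proof}
Let $\pi:E\to\prod_mF_m$ be an admissible epic in $\PD_{\aleph_0}$, with each $F_m$ discrete and free. Let $E=W_0\supseteq W_1\supseteq\cdots$ be a basis of open subgroups, and let $k(m)$ be the largest $k\leq m$ with $F_m\subseteq\pi(W_k)$. Since $\pi$ is open, $k(m)\to\infty$. Choosing lifts $F_m\to W_{k(m)}$ and summing them gives a continuous section. By Lemma \ref{L:structure}(5), $\prod_mF_m$ is projective in both categories.

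Let $X$ be prodiscrete with a basis $X=U_0\supseteq U_1\supseteq\cdots$ of open subgroups. Surjections $F_m\to U_m$ from free groups add up to an admissible epic $\prod_mF_m\to X$. Its kernel is closed, so it is the limit of an epimorphic tower of free groups, and hence it is again a countable product of free groups. Thus $X$ has projective dimension at most $1$. The same is true of $\T^\alpha=\R^\alpha/\Z^\alpha$ for $\alpha\leq\omega$. The assertions now follow from Lemma \ref{L:structure}(2)--(4) and from $\Ext^1(\Z/2,\Z)\neq0$.
\end{proof}

In the uncountable case, the upper bound depends only on the second variable.

\begin{proposition}\label{P:upper}
Let $\kappa>\aleph_0$, and let $X$ and $Y$ be in $\PL_\kappa$. If $Y$ has character at most $\aleph_n\leq\kappa$, then $\Ext^k(X,Y)=0$ for $k\geq n+3$. If $Y$ is metrizable, then $\Ext^k(X,Y)=0$ for $k\geq2$.
\end{proposition}

\begin{proof}
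By Lemma \ref{L:structure}(1) and (2), we can assume that $Y$ is prodiscrete. Fix a presentation of size $\aleph_n$, taking $n=0$ in the metrizable case.

Let $P$ be any object of $\PD_\kappa$. We have
\begin{equation*}
\HH^1\Hom(P,I(Y_s))=\operatorname{colim}_U\Ext^1_\Z(P/U,Y_s),
\end{equation*}
where $U$ ranges over the open subgroups of $P$. These groups form an epimorphic system in $s$. By \eqref{E:hyper} and Proposition \ref{P:vanish}(1) and (2), applied to $P$ and to $P$ made discrete,
\begin{equation}\label{E:vanish}
\HH^k\Hom(P,C)=\HH^k\Hom_\Z(P,C)=0\qquad\text{for }k\geq n+2.
\end{equation}

Now take $P\to X\to\T^\alpha$ as in Lemma \ref{L:structure}(2). Since $\R^\alpha$ is projective, $\Ext^k(\T^\alpha,Y)\cong\Ext^{k-1}(\Z^\alpha,Y)$ for $k\geq2$. So for such $k$ there is an exact sequence
\begin{equation*}
\Ext^{k-1}(\Z^\alpha,Y)\to\Ext^k(X,Y)\to\Ext^k(P,Y).
\end{equation*}

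Suppose that $n\geq1$ and $k\geq n+3$. The right-hand term vanishes by Proposition \ref{P:formula}(1) and \eqref{E:vanish}. By Proposition \ref{P:formula}(1) again, the left-hand term sits in an exact sequence between $\HH^{k-2}\Hom_\Z(\Z^\alpha,C)$ and $\HH^{k-1}\Hom(\Z^\alpha,C)$. The former vanishes by Proposition \ref{P:vanish}(3), as $\Z^\alpha$ is torsion-free, and the latter by \eqref{E:vanish}.

Suppose that $n=0$ and $k\geq2$. By Proposition \ref{P:formula}(2), the right-hand term is $\HH^k\Hom(P,C)$, which vanishes by \eqref{E:vanish}. The left-hand term is $\Lim^{k-1}_sY_s^{(\alpha)}$, which vanishes because the system is countable and epimorphic.
\end{proof}

\begin{proposition}\label{P:lower}
Let $n\geq1$ and let $p$ be a prime. There is a prodiscrete group $Y$ of character at most $\aleph_n$ such that $\Ext^{n+2}((\Z/p)^{\omega_n},Y)\neq0$ in $\PL_\kappa$ for every $\kappa\geq\aleph_n$.
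\end{proposition}

\begin{proof}
Put $\lambda=\aleph_n$ and $X=(\Z/p)^\lambda$. Apply Proposition \ref{P:nonvanish} with $\mu=\aleph_0$ and $D=\Z/p$, and let $Y=\Lim_sY_s$. Taking $F$ to be the identity, we see that $\HH^nC=\Lim^n_sY_s$ is a nonzero vector space over $\Z/p$.

Since $C$ is a complex of divisible groups, the universal coefficient theorem embeds $\Ext^1_\Z(X,\HH^nC)$ in $\HH^{n+1}\Hom_\Z(X,C)$. As an abstract group, $X$ is a direct sum of $2^\lambda$ copies of $\Z/p$. So $\Ext^1_\Z(X,\HH^nC)$ is a product of $2^\lambda$ copies of $\HH^nC$, and
\begin{equation*}
|\HH^{n+1}\Hom_\Z(X,C)|\geq2^{2^\lambda}.
\end{equation*}
On the other hand, $C^{n+1}$ is a product of $\lambda$ discrete groups of size at most $\lambda$. There are at most $\lambda$ continuous homomorphisms from $X$ to each of them, because such a homomorphism depends on finitely many coordinates. Hence $|\HH^{n+1}\Hom(X,C)|\leq2^\lambda$. The first map in Proposition \ref{P:formula}(1), for $k=n+2$, is therefore not onto.
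\end{proof}

Theorem \ref{T:hd} follows from Lemma \ref{L:metrizable}, Propositions \ref{P:upper} and \ref{P:lower}, and Corollary \ref{C:compare}.

\begin{remark}
The $\Ext$ groups between pro-Lie Polish groups are the same in $\PL$ as in the category studied in \cite{CCL}. In degree $1$ this holds because Polish groups are closed under extensions. In higher degrees both vanish, by \cite{CCL} and Proposition \ref{P:upper}.
\end{remark}

\subsection{Injective objects and projective dimension}

\begin{theorem}\label{T:inj}
The injective objects of $\PL_\kappa$ are its objects of the form $\R^\alpha\oplus\T^\beta$. There are not enough of them.
\end{theorem}

\begin{proof}
These groups are injective by Lemma \ref{L:structure}(1). If $G$ is injective, then every homomorphism $\Z\to G$ extends continuously to $\R$, so $G$ is connected. By Lemma \ref{L:HM}, $G\cong\R^\alpha\oplus K$ with $K$ compact. The injective group $K$ embeds in a torus of character at most $\kappa$, and so it is a direct summand of it. Hence its dual is free, and $K$ is a torus.

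A discrete subgroup of $\R^\alpha\oplus\T^\beta$ projects isomorphically onto a discrete subgroup of a finite subproduct, so it is finitely generated. Thus the discrete group $\mathbb{Q}$ embeds in no injective object.
\end{proof}

\begin{theorem}\label{T:pd}
For an object $G$ of $\PL$, the following are equivalent:
\begin{enumerate}
\item $G$ has finite projective dimension;
\item $G$ has projective dimension at most $1$;
\item $G\cong\R^\alpha\oplus L$ for a cardinal $\alpha$ and a Lie group $L$.
\end{enumerate}
Furthermore, $G$ is projective if and only if $G\cong\R^\alpha\oplus\Z^{(\beta)}$ for cardinals $\alpha$ and $\beta$, where $\Z^{(\beta)}$ is discrete.
\end{theorem}

\begin{proof}
Discrete free groups and powers of $\R$ are projective. So $\T$ and all discrete groups have projective dimension at most $1$, and (3)$\Rightarrow$(2)$\Rightarrow$(1). The last assertion will follow from (1)$\Rightarrow$(3), because neither $\T$ nor a discrete group that is not free is projective.

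(1)$\Rightarrow$(3) Take $P\to G\to\T^\alpha$ and $u:\Z^\alpha\to P$ as in Lemma \ref{L:structure}. Let $n\geq2$ be at least the projective dimension of $G$. By Lemma \ref{L:structure}(3) and (4),
\begin{equation*}
u^*:\Ext^{n+1}(P,Y)\to\Ext^{n+1}(\Z^\alpha,Y)
\end{equation*}
is an isomorphism for every $Y$.

We claim that $u^*:\Gamma_P(D)\to\Gamma_{\Z^\alpha}(D)$ is an isomorphism for every divisible group $D$. Apply Proposition \ref{P:nonvanish} to $D$, $n$, and an infinite $\mu$ larger than $|P|$ and $|\Z^\alpha|$. The groups $Y_s$ are divisible, so Proposition \ref{P:formula}(3) shows that
\begin{equation}\label{E:iso}
\Lim^n_s\Gamma_P(Y_s)\to\Lim^n_s\Gamma_{\Z^\alpha}(Y_s)
\end{equation}
is an isomorphism. As $\theta_{\Gamma_P}$ is injective, naturality shows that $u^*$ is injective on $\Gamma_P(D)$. Let $F$ be the cokernel of $\Gamma_P\to\Gamma_{\Z^\alpha}$, which is a quotient of $\Hom_\Z(\Z^\alpha,-)$. Since \eqref{E:iso} is onto, the map $\Lim^n_s\Gamma_{\Z^\alpha}(Y_s)\to\Lim^n_sF(Y_s)$ is zero. By naturality $\theta_F=0$. But $\theta_F$ is injective, so $F(D)=0$, proving the claim.

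Let $\varphi$ be an abstract embedding of $\Z^\alpha$ in a divisible group. By surjectivity in the claim, $\varphi$ agrees on an open subgroup with a homomorphism that factors through $u$. So $u$ is injective on an open subgroup. Next, let $U$ be an open subgroup of $\Z^\alpha$, and let $\psi$ be a homomorphism from $P$ to a discrete divisible group with kernel $u(U)$. Then $\psi u$ is continuous. By injectivity in the claim, $\psi$ is continuous, so $u(U)$ is open.

After splitting off finitely many coordinates, we can thus write $\R^\alpha=V\oplus\R^d$ and $\Z^\alpha=\Lambda\oplus\Z^d$, where $u$ maps $\Lambda$ isomorphically onto an open subgroup of $P$. The preimage $G'$ of $V/\Lambda$ in $G$ is closed, with $G/G'\cong\T^d$. As in Lemma \ref{L:structure}(4), $G'\cong(V\oplus P)/\Lambda$. This group has the open subgroup $(V\oplus u(\Lambda))/\Lambda\cong V$. By Lemma \ref{L:HM}, $G\cong V\oplus G/V$. Finally, $G/V$ has the discrete subgroup $G'/V$ with quotient $\T^d$, so it is a Lie group.
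\end{proof}

\section{Projective objects in subcategories of pro-Lie groups\label{S:sub}}

\subsection{Groups of bounded character}

From now on $\kappa$ is a cardinal. By Lemma \ref{L:metrizable}, $\PL_{\aleph_0}$ has enough projectives. This subsection and the next treat uncountable $\kappa$.

\begin{theorem}\label{T:enough}
Let $\kappa$ be uncountable.
\begin{enumerate}
\item Suppose that $\lambda^{\aleph_0}\leq\kappa$ for all $\lambda<\kappa$, or that $\kappa\geq\beth_\omega$. Then the projective objects of $\PL_\kappa$ are the groups $\R^\alpha\oplus\Z^{(\beta)}$ with $\alpha\leq\kappa$, and there are not enough of them.
\item Under PFA, $\PL_{\aleph_1}$ has enough projectives.
\end{enumerate}
\end{theorem}

We use the following version of the ``stick'' principle of \cite{BGKT}:
\begin{itemize}
\item[$(\ast)_\kappa$] there is a family of at most $\kappa$ countably infinite subsets of $\kappa$ such that every subset of $\kappa$ of size $\kappa$ contains one of them.
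\end{itemize}

\begin{lemma}\label{L:stick}
If $\kappa$ is uncountable and $(\ast)_\kappa$ holds, then every projective object $X$ of $\PD_\kappa$ is discrete.
\end{lemma}

\begin{proof}
Transfer the family in $(\ast)_\kappa$ to $\kappa\times\kappa$, and discard the members that are not graphs of partial functions. We obtain sequences $(\eta^\xi_k,\zeta^\xi_k)_{k<\omega}$, for $\xi<\kappa$, such that $k\mapsto\eta^\xi_k$ is injective and the following holds: for every $t:\kappa\to\kappa$ there is $\xi$ with $t(\eta^\xi_k)=\zeta^\xi_k$ for all $k$.

Let $(V_\xi)_{\xi<\kappa}$ be a basis of open subgroups of $X$. For finite $s\subseteq\kappa$, define the open subgroup
\begin{equation*}
U_s=\bigcap_{\xi\in s}V_\xi\ \cap\ \bigcap\bigl\{V_{\zeta^\xi_{k+1}}:\xi\in s\text{ and }\eta^\xi_k\in s\bigr\}.
\end{equation*}
Let $P\to X$ be given by Lemma \ref{L:cover} with $S=[\kappa]^{<\omega}$ and $A_s=U_s$, and let $\sigma$ be a continuous homomorphic section. The open subgroups $W_\eta=\sigma^{-1}(P_{\{\eta\}})$ satisfy $\bigcap_{\eta\in s}W_\eta\subseteq U_s$. By \eqref{E:cover}, their intersection over any infinite set of indices is zero.

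Choose $t$ with $V_{t(\eta)}\subseteq W_\eta$ for all $\eta$. Take $\xi$ as above for this $t$, and write $\eta_k=\eta^\xi_k$. Then
\begin{equation*}
W_\xi\cap W_{\eta_k}\subseteq U_{\{\xi,\eta_k\}}\subseteq V_{t(\eta_{k+1})}\subseteq W_{\eta_{k+1}}
\end{equation*}
for every $k$. By induction, the open subgroup $W_\xi\cap W_{\eta_0}$ is contained in every $W_{\eta_k}$, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:enough}(1)]
We first check $(\ast)_\kappa$. Under the first hypothesis, take all bounded countably infinite subsets of $\kappa$. If $\kappa\geq\beth_\omega$, then Shelah's Revised GCH theorem \cite{She} gives an infinite regular $\theta<\beth_\omega$ and a family of $\kappa$ subsets of $\kappa$ of size $\theta$ such that every subset of size $\theta$ is covered by fewer than $\theta$ of them. Every set of size $\kappa$ then has infinite intersection with a member of this family. Since $\theta^{\aleph_0}<\beth_\omega$, the countably infinite subsets of the members witness $(\ast)_\kappa$.

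Let $G$ be projective. By Lemma \ref{L:structure}(4), $c(G)$ embeds in a power of $\R$, so it has no nonzero compact subgroup. By Lemma \ref{L:HM}, $G\cong\R^\alpha\oplus X$ with $X$ prodiscrete. The projective group $X$ is discrete by Lemma \ref{L:stick}, and hence free. Conversely, the groups $\R^\alpha\oplus\Z^{(\beta)}$ are projective. In any quotient of such a group the component of zero is open, so $\Z^\omega$ is not a quotient of a projective.
\end{proof}

\subsection{Character $\aleph_1$ under the Proper Forcing Axiom}

Fix Todorcevic's function $\rho:[\omega_1]^2\to\omega$ \cite[Chapter 3]{Tod}. For each $\gamma<\omega_1$ the function $\rho(\cdot,\gamma):\gamma\to\omega$ is finite-to-one, and for $\xi<\eta<\gamma$ one has
\begin{equation*}
\rho(\xi,\gamma)\leq\max\{\rho(\xi,\eta),\rho(\eta,\gamma)\},\qquad\rho(\xi,\eta)\leq\max\{\rho(\xi,\gamma),\rho(\eta,\gamma)\}.
\end{equation*}
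Call $x\subseteq\omega_1$ \emph{closed} if, whenever $\eta<\gamma$ are in $x$, every $\xi<\gamma$ with $\rho(\xi,\gamma)\leq\rho(\eta,\gamma)$ is in $x$. Let $\cl(u)$ be the least closed set containing $u$. By the two inequalities, the finite sets $\{\gamma\}\cup\{\xi<\gamma:\rho(\xi,\gamma)\leq k\}$ are closed. Hence $\cl(u)$ is finite when $u$ is.

The property in the next lemma is modeled on Keisler's notion of a good ultrafilter \cite{Kei}. The proof uses Todorcevic's method of models as side conditions.

\begin{lemma}\label{L:PFA}
Assume PFA. For every $f:[\omega_1]^{<\omega}\to[\omega_1]^{<\omega}$ with $f(\varnothing)=\varnothing$ there is $t:\omega_1\to[\omega_1]^{<\omega}$ such that $f(s)\subseteq\cl\bigl(\bigcup_{\eta\in s}t(\eta)\bigr)$ for all finite $s$.
\end{lemma}

\begin{proof}
Consider triples $(N,\eta,u)$, where $N\prec H(\omega_2)$ is countable and contains $f$ and $\rho$, the \emph{label} $\eta$ is in $N\cap\omega_1$, and $u\subseteq\omega_1$ is finite and nonempty with $\max u\notin N$. A condition is a finite set of triples that can be listed as $(N_i,\eta_i,u_i)_{i<m}$ in such a way that each triple belongs to the model of the next one, and
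\begin{equation}\label{E:condition}
f(\{\eta_i:i\in a\})\subseteq\cl\Bigl(\bigcup_{i\in a}u_i\Bigr)\qquad\text{for all }a\subseteq m.
\end{equation}
Let $\mathbb{P}$ be the set of conditions, ordered by reverse inclusion. If $p\in\mathbb{P}$ and $N$ is a model as above containing $p$ and $\eta$, then $p\cup\{(N,\eta,u)\}$ is a condition for all sufficiently large finite $u$. In particular, for each $\eta$ the conditions in which $\eta$ occurs as a label are dense. Given a filter meeting these $\aleph_1$ dense sets, choose for each $\eta$ a triple $(N,\eta,t(\eta))$ occurring in it. Then $t$ is as required. It remains to prove that $\mathbb{P}$ is proper.

Let $M$ be a countable elementary submodel of a large $H(\chi)$ containing $\mathbb{P}$, $f$, $\rho$, and a condition $p$. Extend $p$ to $q$ by a triple with model $M\cap H(\omega_2)$. We show that $q$ is $M$-generic. Let $\mathcal{D}\in M$ be open and dense, and let $r\in\mathcal{D}$ extend $q$. We must find an element of $\mathcal{D}\cap M$ compatible with $r$. Put $r_0=r\cap M$. List $r\setminus r_0$ in order as $(N_i,\eta_i,u_i)_{i<m}$, so that $N_0=M\cap H(\omega_2)$, and let $\gamma_i=\max u_i$.

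Let $T_m$ be the set of all sequences $(\eta'_0,\gamma'_0,\ldots,\eta'_{m-1},\gamma'_{m-1})$ of labels and maxima of $m$ triples that, placed on top of $r_0$, give a condition in $\mathcal{D}$. For $i<m$, let $T_i$ be the set of sequences $\tau$ of length $2i$ for which there are $\eta$ and uncountably many $\gamma$ with $\tau^\frown(\eta,\gamma)\in T_{i+1}$. All these sets belong to $N_0$. By downward induction, $(\eta_0,\gamma_0,\ldots,\eta_{i-1},\gamma_{i-1})\in T_i$. Indeed, the set of $\gamma$ with $(\eta_0,\ldots,\gamma_{i-1},\eta_i,\gamma)\in T_{i+1}$ belongs to $N_i$ and contains $\gamma_i\notin N_i$, so it is uncountable. In particular, the empty sequence is in $T_0$.

We can therefore choose $\eta'_0,\gamma'_0,\eta'_1,\gamma'_1,\ldots$ successively in $M$, remaining in the sets $T_i$. Once $\eta'_i$ is chosen, there are infinitely many candidates for $\gamma'_i$ in $M$, all of them below $\gamma_0$. Since each $\rho(\cdot,\gamma_j)$ is finite-to-one, we can choose $\gamma'_i$ so that
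\begin{equation}\label{E:large}
\rho(\gamma'_i,\gamma_j)\geq\rho(\xi,\gamma_j)
\end{equation}
whenever $j<m$, $s$ consists of labels of $r$ and elements of $\{\eta'_0,\ldots,\eta'_i\}$, and $\xi\in f(s)\cap\gamma_j$. Let $r'\in\mathcal{D}\cap M$ witness that the resulting sequence is in $T_m$.

The set $r\cup r'$ is correctly ordered because $r'\in N_0$. We only need to check \eqref{E:condition} for a set of triples that meets both $r'\setminus r_0$ and $r\setminus r_0$. Let $i$ and $j$ be the last indices at which it meets these two sets, respectively, and let $s$ be its set of labels. Then $s\in N_j$, so $f(s)\subseteq N_j\cap\omega_1\subseteq\gamma_j$. By \eqref{E:large}, $f(s)\subseteq\cl(\{\gamma'_i,\gamma_j\})$. Hence $r\cup r'$ is a condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:enough}(2)]
Let $S$ be the family of finite closed subsets of $\omega_1$. Let $P=\bigoplus_{x\in S}A_x$, with each $A_x$ free, be topologized as in \eqref{E:cover}. By Lemma \ref{L:cover}, every object of $\PD_{\aleph_1}$ is a quotient of such a group. By Lemma \ref{L:structure}(3)--(5), it therefore suffices to split every admissible epic $\pi:E\to P$ in $\PD_{\aleph_1}$.

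Let $(W_\eta)_{\eta<\omega_1}$ be a basis of open subgroups of $E$, and put $W(s)=\bigcap_{\eta\in s}W_\eta$, with $W(\varnothing)=E$. Choose $f$ with $f(\varnothing)=\varnothing$ and $P_{f(s)}\subseteq\pi(W(s))$, and let $t$ be given by Lemma \ref{L:PFA}. For $x\in S$, set $s(x)=\{\eta\in x:t(\eta)\subseteq x\}$. As $x$ is closed, $f(s(x))\subseteq x$, and so $A_x\subseteq\pi(W(s(x)))$. Choose a homomorphic lift $A_x\to W(s(x))$ for each $x$. The resulting section of $\pi$ maps $P_{t(\eta)\cup\{\eta\}}$ into $W_\eta$, so it is continuous.
\end{proof}

\begin{corollary}
Assume GCH or PFA. Then $\PL_\kappa$ has enough projectives if and only if $\kappa<2^{\aleph_0}$. In particular, if PFA is consistent, then ZFC does not decide whether $\PL_{\aleph_1}$ has enough projectives.
\end{corollary}

\begin{proof}
PFA implies that $2^{\aleph_0}=\aleph_2$ and that $\lambda^{\aleph_0}=\lambda$ for all regular $\lambda\geq\aleph_2$; see \cite{Via}. So under either axiom, $\lambda^{\aleph_0}\leq\max\{\lambda^+,2^{\aleph_0}\}$ for all $\lambda$, and Theorem \ref{T:enough}(1) applies to every $\kappa\geq2^{\aleph_0}$. The smaller cardinals are covered by Lemma \ref{L:metrizable} and Theorem \ref{T:enough}(2).
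\end{proof}

Without additional axioms, we have not settled all the cardinals below $\beth_\omega$.

\begin{problem}
Is it consistent that $\PL_\kappa$ has enough projectives for some $\kappa\geq\aleph_2$?
\end{problem}

\subsection{Polish topological torsion groups}

As in \cite{CCL}, let $\mathbf{proTorPAb}$ and $\mathbf{PAb}(p)$ be the categories of limits of towers of countable torsion groups and of countable $p$-groups, respectively. The problems in \cite[Sections 4.1 and 4.2]{CCL} ask for their projective objects, and whether there are enough of them.

\begin{theorem}
An object of $\mathbf{proTorPAb}$, or of $\mathbf{PAb}(p)$, is projective if and only if it is compact and torsion-free. It is a quotient of a projective if and only if it is compact. In particular, neither category has enough projectives.
\end{theorem}

\begin{proof}
Let $R$ be $\widehat{\Z}$ or $\Z_p$, respectively. For an object $A$, the morphisms $R^\omega\to A$ correspond to the null sequences in $A$. Null sequences lift along open surjections of metrizable groups, so $R^\omega$ is projective. By Pontryagin duality, its quotients are exactly the compact objects, and its direct summands are exactly the compact torsion-free objects. It thus suffices to show that a projective object $P$ is compact, that is, that each discrete quotient $D$ of $P$ is finite.

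Choose $x_k\in P$, for $k<\omega$, whose images $d_k$ exhaust $D$, and let $e_k$ be the order of $d_k$. Let $(U_m)$ be a basis of open subgroups of $P$, and let $o(m,k)$ be the order of $x_k$ in $P/U_m$. Put
\begin{equation*}
N_l=e_l\prod_{m,k\leq l}o(m,k),\qquad E=\bigoplus_{l<\omega}\Z/N_l.
\end{equation*}
The discrete group $E$ belongs to the category, and it maps onto $D$ by sending the $l$-th generator to $d_l$. Lift $P\to D$ to $\varphi:P\to E$, and choose $m$ with $\varphi(U_m)=0$.

Let $k\geq m$. Since $o(m,k)\varphi(x_k)=0$, for every $l\geq k$ the $l$-th coordinate of $\varphi(x_k)$ is a multiple of $e_l$. Hence $d_k$ belongs to the subgroup generated by $d_0,\ldots,d_{k-1}$. It follows that the torsion group $D$ is generated by $d_0,\ldots,d_{m-1}$, and so it is finite.
\end{proof}

\begin{thebibliography}{BCDT16}

\bibitem[BCD13]{BCD} H.~J. Bello, M.~J. Chasco, and X.~Dom\'{\i}nguez, \emph{Extending topological abelian groups by the unit circle}, Abstr. Appl. Anal. (2013), Art. ID 590159.

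\bibitem[BCDT16]{BCDT} H.~J. Bello, M.~J. Chasco, X.~Dom\'{\i}nguez, and M.~Tkachenko, \emph{Splittings and cross-sections in topological groups}, J. Math. Anal. Appl. \textbf{435} (2016), 1607--1622.

\bibitem[BGKT78]{BGKT} S.~Broverman, J.~Ginsburg, K.~Kunen, and F.~D. Tall, \emph{Topologies determined by $\sigma$-ideals on $\omega_1$}, Canad. J. Math. \textbf{30} (1978), 1306--1312.

\bibitem[B\"uh10]{Buh} T.~B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem[Cab03]{Cab} F.~Cabello S\'anchez, \emph{Quasi-homomorphisms}, Fund. Math. \textbf{178} (2003), 255--270.

\bibitem[CCL26]{CCL} M.~Casarosa, A.~Codenotti, and M.~Lupini, \emph{Homological algebra of pro-Lie Polish abelian groups}, Theory Appl. Categ. \textbf{45} (2026). Section numbers refer to arXiv:2405.13444.

\bibitem[EHMR84]{EHMR} P.~Erd\H{o}s, A.~Hajnal, A.~M\'at\'e, and R.~Rado, \emph{Combinatorial set theory: partition relations for cardinals}, North-Holland, 1984.

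\bibitem[Fuc70]{Fuc} L.~Fuchs, \emph{Infinite abelian groups. Vol. I}, Academic Press, 1970.

\bibitem[FG71]{FG} R.~O. Fulp and P.~A. Griffith, \emph{Extensions of locally compact abelian groups. I, II}, Trans. Amer. Math. Soc. \textbf{154} (1971), 341--363.

\bibitem[Gob70]{Gob} R.~Goblot, \emph{Sur les d\'eriv\'es de certaines limites projectives. Applications aux modules}, Bull. Sci. Math. (2) \textbf{94} (1970), 251--255.

\bibitem[HS07]{HS} N.~Hoffmann and M.~Spitzweck, \emph{Homological algebra with locally compact abelian groups}, Adv. Math. \textbf{212} (2007), 504--524.

\bibitem[HM07]{HM} K.~H. Hofmann and S.~A. Morris, \emph{The Lie theory of connected pro-Lie groups}, EMS Tracts in Mathematics, vol.~2, European Mathematical Society, 2007.

\bibitem[Jen72]{Jen} C.~U. Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Mathematics, vol. 254, Springer, 1972.

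\bibitem[Kei64]{Kei} H.~J. Keisler, \emph{Good ideals in fields of sets}, Ann. of Math. (2) \textbf{79} (1964), 338--359.

\bibitem[Kel96]{Kel} B.~Keller, \emph{Derived categories and their uses}, Handbook of algebra, Vol.~1, North-Holland, 1996, pp.~671--701.

\bibitem[Mit73]{Mit} B.~Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. \textbf{25} (1973), 233--238.

\bibitem[Mos67]{Mos} M.~Moskowitz, \emph{Homological algebra in locally compact abelian groups}, Trans. Amer. Math. Soc. \textbf{127} (1967), 361--404.

\bibitem[Pal71]{Pal} V.~P. Palamodov, \emph{Homological methods in the theory of locally convex spaces}, Russian Math. Surveys \textbf{26} (1971), 1--64.

\bibitem[Pos20]{Pos} L.~Positselski, \emph{Exact categories of topological vector spaces with linear topology}, arXiv:2012.15431.

\bibitem[Pro99]{Pro} F.~Prosmans, \emph{Derived projective limits of topological abelian groups}, J. Funct. Anal. \textbf{162} (1999), 135--177.

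\bibitem[RD81]{RD} W.~Roelcke and S.~Dierolf, \emph{Uniform structures on topological groups and their quotients}, McGraw-Hill, 1981.

\bibitem[She00]{She} S.~Shelah, \emph{The generalized continuum hypothesis revisited}, Israel J. Math. \textbf{116} (2000), 285--321.

\bibitem[Tod07]{Tod} S.~Todorcevic, \emph{Walks on ordinals and their characteristics}, Progress in Mathematics, vol. 263, Birkh\"auser, 2007.

\bibitem[Via06]{Via} M.~Viale, \emph{The proper forcing axiom and the singular cardinal hypothesis}, J. Symbolic Logic \textbf{71} (2006), 473--479.

\end{thebibliography}

\end{document}
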